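\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Jac}{\mathcal{L}}
\newcommand{\zb}{{\bar z}}
\newcommand{\II}{\mathrm{I\!I}}

\title{The Jacobi Operator of Null-Torsion Holomorphic Curves \\
via the Binormal Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a compact null-torsion holomorphic curve in the round $6$-sphere, of genus $g$ and area $4\pi d$. Madnick proved that its lowest Jacobi eigenvalue has multiplicity $4d$ when $g \leq 6$ or $d > 2g-2$, and that its nullity is always at least $2d+2-2g$.

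We give short, self-contained proofs of both theorems. The point is to describe a normal vector field by its inner products with a holomorphic lift of the binormal Gauss map and with the derivative of that lift. This parametrizes the lowest eigenspace explicitly, in every genus. The required Jacobi fields are obtained from certain of the lowest eigenfields by changing the sign of one component.
\end{abstract}

\section{Introduction}

\subsection{Background: The Jacobi Spectrum}

Let $u \colon \Sigma \to \Sph^n$ be a minimal immersion of a closed, connected, oriented surface into the unit sphere. The Hessian of area at $u$ is represented on normal vector fields by the \textit{Jacobi operator} \cite{simons}
\begin{equation} \label{eq:Jacobi}
\Jac = -\Delta^\perp - \mathcal{S} - 2, \qquad
\mathcal{S}\eta = \sum_{j,k} \big(\II(e_j,e_k)\cdot\eta\big)\,\II(e_j,e_k).
\end{equation}
Here $\Delta^\perp$ is the Laplacian of the normal connection, $\II$ is the second fundamental form, and $(e_1,e_2)$ is an orthonormal tangent frame. We write $\lambda_1$ for the lowest eigenvalue of $\Jac$, $m_1$ for its multiplicity, and $\mathrm{Nullity}(u)$ for $\dim_\R \ker \Jac$.

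For minimal $2$-spheres in $\Sph^{2n}$, Ejiri \cite{ejiri} found that $\lambda_1 = -2$ and that the corresponding eigenfields are the holomorphic sections of the normal bundle. For superminimal surfaces of any genus in $\Sph^4$, Montiel and Urbano \cite{mu} computed $m_1$ and the Morse index, and bounded the nullity. Recently, Ball and Madnick \cite{bm} obtained two-sided index and nullity bounds for totally isotropic surfaces in $\Sph^{2n}$, using a chain of quadratic forms linked by Weitzenb\"ock identities.

\subsection{Background: Null-Torsion Curves}

The octonionic cross product on $\R^7$ gives $\Sph^6$ the almost-complex structure $v \mapsto p \times v$, $v \in T_p\Sph^6$. An immersed surface whose tangent planes are complex lines is called a \textit{holomorphic curve}. Unless it is totally geodesic, such a curve has a complex tangent line, principal normal line, and binormal line at each point, and it is \textit{null-torsion} if the torsion of this Frenet frame vanishes (see \S\ref{sec:Torsion}). These notions are due to Bryant \cite[\S4]{bryant}, who showed that the binormal lines of a null-torsion curve trace out a holomorphic map $b_u \colon \Sigma \to \mathbb{CP}^6$, the \textit{binormal Gauss map}. We set
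$$L := b_u^*\mathcal{O}(1),$$
and we let $K$ be the canonical bundle of $\Sigma$.

\medskip
\noindent\textbf{Convention:} As in \cite{madnick}, our curves are unbranched and not totally geodesic. For the totally geodesic sphere ($g=0$, $d=1$), we have $\Jac = -\Delta-2$ on $\R^4$-valued functions, so $m_1 = 4 = 4d$ and $\mathrm{Nullity}(u) = 12 \geq 2d+\chi(\Sigma)$.

\subsection{Main Results}

We reprove the two theorems of Madnick \cite[Theorems 1.1 and 1.2]{madnick}, the first in a form that covers every genus.

\begin{thm} \label{thm:M1}
Suppose $u \colon \Sigma \to \Sph^6$ is a null-torsion holomorphic curve with genus $g$ and area $A = 4\pi d$. Then $\lambda_1 = -2$, the lowest eigenspace is isomorphic to $H^0(L) \oplus H^0(K \otimes L)$, and
$$m_1 = 4d + 2h^1(L).$$
In particular, $m_1 = 4d = A/\pi$ whenever $g < \frac12(d+2)$, and this inequality always holds when $g \leq 6$.
\end{thm}

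\begin{thm} \label{thm:Nullity}
For every such curve, $\mathrm{Nullity}(u) \geq 2h^0(L) \geq 2d + \chi(\Sigma)$.
\end{thm}

Here is the idea. Let $F$ be a local holomorphic lift of $b_u$ to $\C^7$. We will see that $F$, $F'$ and their conjugates form a basis of the complexified normal bundle. A normal field $\xi$ is thus encoded by two functions, $\xi \cdot F$ and $\xi \cdot F'$, and it is a $(-2)$-eigenfield exactly when both are holomorphic. By the product rule,
$$\xi \longmapsto \big(\xi \cdot F,\ (\xi_z \cdot F)\,dz\big)$$
is then a bijection from the eigenspace onto $H^0(L) \oplus H^0(K \otimes L)$. If $\xi$ belongs to the first summand, negating its binormal component produces a Jacobi field.

The only earlier proof of the equality $m_1 = 4d$ in this range that we know is the one in \cite{madnick}. It starts from the $\mathrm{SU}(3)$ structure equations and two frame reductions. It then bounds $m_1$ from below by Riemann--Roch in rank two, bounds it from above by comparing two holomorphic structures on the normal bundle, and treats $g \leq 6$ with genus bounds for projective curves. The nullity estimate there needs a further Bochner argument, modeled on \cite{mu}, which occupies a section and an appendix. None of these steps is needed below. Beyond (\ref{eq:Jacobi}) and the basic identities of the cross product, we use only standard Riemann surface theory, namely the facts in \S\ref{sec:RR} and local solvability of $\bar\partial$-equations.

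Several ingredients are known, although we prove each of them. Proposition \ref{prop:F} is a coordinate form of results of Bryant \cite[\S4]{bryant}. Proposition \ref{prop:Factor} is Ejiri's factorization \cite{ejiri} (see also \cite[\S4]{madnick} and \cite[\S4]{bm}), derived in the manner of Micallef's complex second variation formula \cite{micallef}. The bundles $L$ and $K \otimes L$ are isomorphic to the bundles $L_B^*$ and $L_N$ of \cite[\S3.3]{madnick}, where their degrees and sections are counted. The study of a minimal surface through a curve such as $b_u$, its directrix, is classical; see \cite{barbosa}. What we add is the explicit bijection above and the resulting direct construction of Jacobi fields. We note that when $d > 5(g-1)$, the general nullity bound of \cite{bm} is larger than $2d + \chi(\Sigma)$.

\subsection{An Open Question}

Does some unbranched null-torsion curve have $h^1(L) > 0$? By Theorem \ref{thm:M1}, these are precisely the curves for which $m_1 = 4d$ fails. We do not know whether any exist.

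\subsection{Organization}

In \S2 we fix notation and define the binormal bundle. In \S3 we derive a first-order equation for $F$ and collect its consequences. Theorems \ref{thm:M1} and \ref{thm:Nullity} are proved in \S4 and \S5.

\section{Preliminaries}

\subsection{The Cross Product}

Extend the dot and cross products complex-bilinearly to $\C^7$, and put $|v|^2 = v \cdot \bar v$. The words ``orthogonal'' and ``isotropic'' refer to the bilinear product, unless we say ``Hermitian.'' The form $(x \times y)\cdot w$ is alternating, and the identity $x \times (x \times w) = (x\cdot w)x - (x \cdot x)w$ polarizes to
\begin{equation} \label{eq:Cross}
x \times (y \times w) + y \times (x \times w) = (x\cdot w)\,y + (y \cdot w)\,x - 2(x \cdot y)\,w.
\end{equation}
For $p \in \Sph^6$, let $T^{1,0}_p$ and $T^{0,1}_p$ be the eigenspaces of $v \mapsto p \times v$ for $i$ and $-i$. They are conjugate isotropic $3$-planes, and $\C^7 = \C p \oplus T^{1,0}_p \oplus T^{0,1}_p$ is a Hermitian-orthogonal sum.

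\begin{lem} \label{lem:Cross}
Let $v,w \in T^{1,0}_p$. Then $v \times w \in T^{0,1}_p$. If $\bar v \cdot w = 0$, then $\bar v \times w = 0$.
\end{lem}

\begin{proof}
If $y$ is orthogonal to $p$ and $w$, then (\ref{eq:Cross}) gives $p \times (y \times w) = -y \times (p \times w) = -i\,y \times w$, so $y \times w \in T^{0,1}_p$. Taking $y = v$ proves the first claim. If $\bar v \cdot w = 0$, then both $\bar v \times w$ and $\bar w \times v$ lie in $T^{0,1}_p$ for the same reason. Each is minus the conjugate of the other, so both vanish.
\end{proof}

\subsection{The Binormal Bundle} \label{sec:Torsion}

Let $u \colon \Sigma \to \Sph^6$ be a holomorphic curve, and let $z = x+iy$ be a local holomorphic coordinate, so that
\begin{equation} \label{eq:Holo}
u \times u_z = iu_z.
\end{equation}
We regard $T^{1,0}$, $T^{0,1}$, and the complexified normal bundle $N_\C$ of $u$ in $\Sph^6$ as subbundles of $\Sigma \times \C^7$. Subscripts $z,\zb$ always denote ordinary derivatives of $\C^7$-valued or scalar functions. The superscripts $\top$ and $\perp$ denote the projections onto $\mathrm{span}(u_z,u_\zb)$ and $N_\C$.

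With $\rho := |u_z|^2$, the induced metric is $2\rho\,|dz|^2$ and the area form is $dA = 2\rho\,dx\,dy$. The real part of the $\zb$-derivative of (\ref{eq:Holo}) is $u \times u_{z\zb} = 0$. Hence $u_{z\zb}$ is a multiple of $u$, and we get the minimal surface equation
\begin{equation} \label{eq:Minimal}
u_{z\zb} = -\rho u.
\end{equation}
The $z$-derivative of (\ref{eq:Holo}) shows that $u_{zz} \in T^{1,0}$. So $T^{1,0}$ also contains
$$q := \II(\partial_z,\partial_z) = u_{zz} - (\rho_z/\rho)\,u_z,$$
which by our convention does not vanish identically.

Give $T^{1,0}$ the holomorphic structure obtained by projecting $\partial_\zb$. By (\ref{eq:Minimal}) and its $z$-derivative, $u_z \wedge u_{zz} = u_z \wedge q$ is a local holomorphic section of $\Lambda^2T^{1,0}$. Therefore $\Sigma^\circ := \{q \neq 0\}$ has finite complement, and the osculating planes $\mathrm{span}(u_z,u_{zz})$ extend smoothly across that complement. Their Hermitian complements in $T^{1,0}$ form the \textit{binormal bundle} $B$. Thus
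\begin{equation} \label{eq:B}
B = \{v \in T^{1,0} : v \cdot u_\zb = v \cdot u_{\zb\zb} = 0\} \quad \text{over } \Sigma^\circ.
\end{equation}
The binormal Gauss map is $b_u(p) = B_p$, so $L = B^*$.

Bryant's torsion is the $B$-component of the derivative of the osculating plane. So $u$ is \textit{null-torsion} when $u_{zzz}$ has no $B$-component, that is, when
\begin{equation} \label{eq:NullTorsion}
v \cdot u_{\zb\zb\zb} = 0 \quad \text{for all } v \in B.
\end{equation}
We assume this from now on.

\subsection{Line Bundles} \label{sec:RR}

For a holomorphic line bundle $M \to \Sigma$, the Riemann--Roch theorem and Serre duality \cite{gh} state that
$$h^0(M) - h^1(M) = \deg M + 1 - g, \qquad h^1(M) = h^0(K \otimes M^*).$$
In particular, $h^0(K) = g$, and $h^1(M) = 0$ if $\deg M > 2g-2$.

\section{The Geometry of the Binormal Gauss Map}

\subsection{A First-Order Equation}

\begin{prop} \label{prop:F}
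Locally, $B$ is spanned by a holomorphic $\C^7$-valued function $F$. Setting $\alpha := \partial_z \log |F|^2 = (F' \cdot \bar F)/|F|^2$, we have
\begin{equation} \label{eq:F}
F' = \alpha F - \tfrac{i}{2}\,u_z \times F, \qquad \alpha_\zb = \tfrac12\rho.
\end{equation}
\end{prop}

\begin{proof}
Start with any smooth local frame $F$ of $B$. By Lemma \ref{lem:Cross}, $u_\zb \times F = 0$, so differentiating $u \times F = iF$ shows that $F_\zb \in T^{1,0}$. Moreover,
$$F_\zb \cdot u_\zb = -F \cdot u_{\zb\zb} = 0, \qquad F_\zb \cdot u_{\zb\zb} = -F \cdot u_{\zb\zb\zb} = 0$$
by (\ref{eq:B}) and (\ref{eq:NullTorsion}). So $F_\zb \in B$ over $\Sigma^\circ$, hence everywhere by continuity. Write $F_\zb = \beta F$, solve $f_\zb = -\beta$, and replace $F$ by $e^fF$. Now $F$ is holomorphic.

Let $G := F' + \frac i2 u_z \times F$. We have $u \times F' = iF' - u_z \times F$, and $u_z \times F \in T^{0,1}$ by Lemma \ref{lem:Cross}. Hence $u \times G = iF' - \frac12 u_z \times F = iG$. Next, $F' \cdot u = -F \cdot u_z = 0$, and applying $\partial_\zb$ twice gives
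\begin{equation} \label{eq:FPrime}
F' \cdot u_\zb = F' \cdot u_{\zb\zb} = 0.
\end{equation}
The vector $u_z \times F$ is also orthogonal to $u_\zb$ and $u_{\zb\zb}$, because $T^{0,1}$ is isotropic. By (\ref{eq:B}) and continuity, $G$ is a multiple of $F$. Pairing with $\bar F \in T^{0,1}$ shows that $G = \alpha F$, which is the first equation. By (\ref{eq:Minimal}), its $\zb$-derivative is
\[
0 = \alpha_\zb F + \tfrac i2 \rho\, u \times F = (\alpha_\zb - \tfrac12 \rho)F. \qedhere
\]
\end{proof}

\subsection{Consequences}

\begin{cor} \label{cor:Degree}
The degree of $L$ is $d = A/4\pi$.
\end{cor}

\begin{proof}
The first Chern form of $L = B^*$ is $\frac{i}{2\pi}\partial\bar\partial \log|F|^2 = \frac1\pi \alpha_\zb\,dx\,dy = \frac{1}{4\pi}dA$.
\end{proof}

\begin{cor} \label{cor:Normal}
The planes $P := \mathrm{span}(F,F')$ form an isotropic rank $2$ subbundle of $N_\C$, and $N_\C = P \oplus \bar P$. Both summands are parallel for the normal connection.
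\end{cor}

\begin{proof}
The span does not depend on the choice of $F$ or $z$. It has dimension $2$ because
$$|F|^2|F'|^2 - |F' \cdot \bar F|^2 = \alpha_\zb |F|^4 > 0.$$
By (\ref{eq:F}), it is also spanned by $F$ and $u_z \times F$. The vector $F \in B$ is normal and isotropic. The vector $u_z \times F$ is orthogonal to its factors $u_z$ and $F$, and, lying in $T^{0,1}$, also to $u$, $u_\zb$, and itself. So $P$ is normal and isotropic. It follows that $P \cap \bar P = 0$, and that $P$ is its own orthogonal complement in the rank $4$ bundle $N_\C$.

Differentiating $F' \cdot F = F' \cdot F' = 0$ gives $F'' \cdot F = F'' \cdot F' = 0$, so $(F'')^\perp \in P$. Since $F$ and $F'$ are holomorphic, $P$ is parallel, and hence so is $\bar P$.
\end{proof}

The next statement is needed only for the clause ``$g \leq 6$'' of Theorem \ref{thm:M1}.

\begin{prop} \label{prop:Genus}
We have $h^0(L) \geq 7$. Consequently, $g \leq 6$ implies $d > 2g-2$.
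\end{prop}

\begin{proof}
Each $v \in \C^7$ defines a holomorphic section $F \mapsto v \cdot F$ of $L$. So for the first claim it suffices to show that the span $W$ of all the lines $B_p$ is $\C^7$.

Derivatives of $W$-valued functions are $W$-valued, so $P \subset W$. Work over $\Sigma^\circ$. By (\ref{eq:B}) and (\ref{eq:FPrime}), the normal vector $\bar q$ is orthogonal to $P$, hence lies in $P$. Its $z$-derivative has normal part in $P$ and tangential part $-\rho^{-1}|q|^2u_\zb$. Therefore $u_\zb \in W$, then $u \in W$ by (\ref{eq:Minimal}), and then $u_z, q \in W$. The six vectors $F, \bar q, u_\zb, u, u_z, q$ form a Hermitian-orthogonal basis of the hyperplane $\{v : v \cdot F = 0\}$. This hyperplane is not constant, as $F \wedge F' \neq 0$. So $W = \C^7$.

Now suppose $d \leq 2g-2$. If $h^1(L) = 0$, then $h^0(L) = d+1-g < g$. Otherwise, multiplication by a non-zero holomorphic section of $K \otimes L^*$ embeds $H^0(L)$ in $H^0(K)$. In either case $g \geq h^0(L) \geq 7$.
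\end{proof}

\section{The Lowest Eigenspace}

Put $E := \bar P = \mathrm{span}(\bar F, \overline{F'})$. This frame is antiholomorphic, so $\partial_z$ takes local sections of $E$ to local sections of $E$. Also, the Hermitian Gram matrix of $F,F'$ is invertible, so
\begin{equation} \label{eq:Coords}
\xi \longmapsto (\xi \cdot F,\ \xi \cdot F') \quad \text{is a local trivialization of } E.
\end{equation}

\subsection{Factoring the Jacobi Operator}

Extend $\Jac$ complex-linearly to sections of $N_\C$.

\begin{prop} \label{prop:Factor}
The operator $\Jac$ preserves $\Gamma(E)$, where it is given by
\begin{equation} \label{eq:Factor}
(\Jac + 2)\xi = -\frac{2}{\rho}\,\big(\xi_\zb^\perp\big)_z.
\end{equation}
Its eigenvalues on $\Gamma(E)$ are at least $-2$, and $\Jac\xi = -2\xi$ if and only if the local functions $\xi \cdot F$ and $\xi \cdot F'$ are holomorphic.
\end{prop}

\begin{proof}
For any normal field $\xi$, the definition of $\Delta^\perp$ and the Weingarten equation give
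$$\rho\,\Delta^\perp\xi = \big[(\xi_\zb^\perp)_z + (\xi_z^\perp)_\zb\big]^\perp, \qquad
\rho\,\mathcal{S}\xi = -\big[(\xi_\zb^\top)_z + (\xi_z^\top)_\zb\big]^\perp.$$
If $\xi \in \Gamma(E)$, then $\xi_z \in E$ is normal. So $\xi_z^\top = 0$ and $(\xi_z^\perp)_\zb = \xi_{\zb z} = (\xi_\zb^\perp)_z + (\xi_\zb^\top)_z$. Adding the two formulas yields $\rho(\Delta^\perp + \mathcal{S})\xi = 2[(\xi_\zb^\perp)_z]^\perp$. Since $E$ is parallel, $\xi_\zb^\perp$ lies in $E$, and hence so does its $z$-derivative. This proves (\ref{eq:Factor}) and the invariance of $\Gamma(E)$.

Stokes' theorem, applied to the globally defined $1$-form $(\xi_\zb^\perp \cdot \bar\xi)\,d\zb$, now gives
$$\int_\Sigma \big((\Jac+2)\xi\big) \cdot \bar\xi \; dA = \int_\Sigma \frac2\rho\, \big|\xi_\zb^\perp\big|^2\,dA.$$
So $\Jac + 2 \geq 0$, with kernel $\{\xi : \xi_\zb^\perp = 0\}$. Since $F$ and $F'$ are holomorphic and normal, the coordinates (\ref{eq:Coords}) of $\xi_\zb^\perp$ are $(\xi \cdot F)_\zb$ and $(\xi \cdot F')_\zb$. The last claim follows.
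\end{proof}

The map $\xi \mapsto \xi + \bar\xi$ is a real-linear isomorphism from $\Gamma(E)$ onto the real normal fields, and it commutes with $\Jac$. Thus each real eigenspace of $\Jac$ is isomorphic to the corresponding eigenspace in $\Gamma(E)$, and multiplicities are twice the complex dimensions of the latter.

\subsection{The Multiplicity: Proof of Theorem \ref{thm:M1}}

For $\xi \in \Gamma(E)$, the linear forms $v \mapsto \xi \cdot v$ and $v \mapsto (\xi_z \cdot v)\,dz$ on $B$ are globally defined sections of $L$ and $K \otimes L$. This gives a complex-linear map
$$\Phi \colon \Gamma(E) \to \Gamma(L) \oplus \Gamma(K \otimes L).$$
In the holomorphic trivializations determined by $F$ and $z$, we have $\Phi(\xi) = (s,w)$, where $s = \xi \cdot F$ and $w = \xi_z \cdot F$. By the product rule, these two equations are equivalent to
\begin{equation} \label{eq:Inverse}
\xi \cdot F = s, \qquad \xi \cdot F' = s_z - w.
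\end{equation}
By (\ref{eq:Coords}), the system (\ref{eq:Inverse}) has exactly one local solution $\xi$ for any given $(s,w)$, and by uniqueness the local solutions agree on overlaps. So $\Phi$ is bijective.

The functions $s$ and $s_z - w$ are both holomorphic if and only if $s$ and $w$ are. By Proposition \ref{prop:Factor}, then, $\Phi$ restricts to an isomorphism
$$\{\xi \in \Gamma(E) : \Jac\xi = -2\xi\} \cong H^0(L) \oplus H^0(K \otimes L).$$
As $\deg L = d > 0$, Riemann--Roch shows that this space has complex dimension
$$\big(d + 1 - g + h^1(L)\big) + (d + g - 1) = 2d + h^1(L) > 0.$$
Hence $\lambda_1 = -2$ and $m_1 = 4d + 2h^1(L)$. The condition $g < \frac12(d+2)$ says that $d > 2g-2$, which forces $h^1(L) = 0$. By Proposition \ref{prop:Genus}, it holds whenever $g \leq 6$. \qed

\begin{rmk}
In invariant terms, (\ref{eq:Coords}) identifies $E$ with the bundle $J^1L$ of $1$-jets of $L$. The map $\Phi$ comes from the familiar splitting $s \mapsto j^1s$, at the level of sections, of Atiyah's sequence $0 \to K \otimes L \to J^1L \to L \to 0$ \cite{atiyah}.
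\end{rmk}

\section{Jacobi Fields by Reflection: Proof of Theorem \ref{thm:Nullity}}

Given $s \in H^0(L)$, let $\xi := \Phi^{-1}(s,0)$. Thus $\Jac\xi = -2\xi$, $\xi \cdot F = s$, and $\xi \cdot F' = s'$. Let
$$\sigma := s\,\bar F/|F|^2 \in \Gamma(E)$$
be the Hermitian projection of $\xi$ onto $\bar B$. We claim that $\xi - 2\sigma$ is a Jacobi field.

The derivative $\sigma_\zb$ is a combination of $\bar F$ and $\overline{F'}$, so it is normal, and (\ref{eq:Factor}) reads $(\Jac+2)\sigma = -\frac2\rho \sigma_{z\zb}$. Moreover, $\sigma_z = (s' - \alpha s)\bar F/|F|^2$. Since $F$, $F'$, $s$ are holomorphic and $\alpha_\zb = \frac12\rho$, we get
\begin{align*}
\big((\Jac+2)\sigma\big) \cdot F &= -\tfrac2\rho\,(s' - \alpha s)_\zb = s, \\
\big((\Jac+2)\sigma\big) \cdot F' &= -\tfrac2\rho\,(\alpha s' - \alpha^2 s)_\zb = 2\alpha s - s'.
\end{align*}
Subtracting $2\sigma \cdot F = 2s$ and $2\sigma \cdot F' = 2\alpha s$, we find that $\Jac\sigma$ has coordinates $(-s,-s')$ in (\ref{eq:Coords}). That is, $\Jac\sigma = -\xi$, and so
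$$\Jac(\xi - 2\sigma) = -2\xi + 2\xi = 0.$$
The linear map $s \mapsto \xi - 2\sigma$ is injective, because $(\xi - 2\sigma)\cdot F = -s$. By Riemann--Roch, we conclude that $\mathrm{Nullity}(u) \geq 2h^0(L) \geq 2(d+1-g) = 2d + \chi(\Sigma)$. \qed

\begin{rmk}
Since $\sigma \in T^{0,1}$ and $\xi - \sigma \in \C\,(u_\zb \times \bar F) \subset T^{1,0}$, our Jacobi field equals $-i\,u \times \xi$. The same symmetry appears in Bera's analysis of associative cones \cite[\S3]{bera}, where $\Jac$ is expressed through a Dirac operator on the link.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{atiyah} M. F. Atiyah, \textit{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem{bm} G. Ball and J. Madnick, \textit{The second variation of $2$-spheres in the $2n$-sphere}, arXiv:2609.17887 (2026).

\bibitem{barbosa} J. L. M. Barbosa, \textit{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. 210 (1975), 75--106.

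\bibitem{bera} G. Bera, \textit{Deformations and desingularizations of conically singular associative submanifolds}, arXiv:2310.01741 (2023).

\bibitem{bryant} R. L. Bryant, \textit{Submanifolds and special structures on the octonians}, J. Differential Geom. 17 (1982), 185--232.

\bibitem{ejiri} N. Ejiri, \textit{The index of minimal immersions of $S^2$ into $S^{2n}$}, Math. Z. 184 (1983), 127--132.

\bibitem{gh} P. Griffiths and J. Harris, \textit{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{madnick} J. Madnick, \textit{The second variation for null-torsion holomorphic curves in the $6$-sphere}, arXiv:2101.09580 (2021).

\bibitem{micallef} M. J. Micallef, \textit{Stable minimal surfaces in Euclidean space}, J. Differential Geom. 19 (1984), 57--84.

\bibitem{mu} S. Montiel and F. Urbano, \textit{Second variation of superminimal surfaces into self-dual Einstein four-manifolds}, Trans. Amer. Math. Soc. 349 (1997), 2253--2269.

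\bibitem{simons} J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\end{thebibliography}

\end{document}
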